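\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Static magnetized rings of strongly coupled quark matter with arbitrarily large mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foga\c{c}a, Sanches, Motta and Navarra found that their equation of state for cold quark matter (mQCD) supports static strange stars of about two solar masses in magnetic fields up to $5\times10^{17}$ G. Their calculation assumes spherical symmetry. Axisymmetric calculations give somewhat larger masses, again with a maximum. We prove that the equilibrium mass has no upper limit once the shape is left free. For every mass $M$ and every $B_0>0$ there is a static, asymptotically flat solution of the full Einstein--Maxwell--Euler equations with mass $M$ and with magnetic field below $B_0$ everywhere. The solutions are thin rings held open by their own poloidal field. They exist for all values of the mQCD parameters, and more generally for self-bound matter, with the magnetization neglected. When the matter is absolutely stable, their total energy per baryon is below that of nuclear matter. We do not claim that they are dynamically stable.
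\end{abstract}

\maketitle

\section{Introduction}

A basic question about compact stars is how much mass cold matter can hold in equilibrium. Pulsars of two solar masses \cite{anton} make this question a test of any equation of state (EOS), and in particular of the hypothesis that some compact stars consist of strange quark matter. For spherical stars without a magnetic field the answer is the maximum mass of the Tolman--Oppenheimer--Volkoff (TOV) sequence.

Foga\c{c}a, Sanches, Motta and Navarra \cite{fsmn} added a uniform magnetic field to the mQCD EOS of Ref.~\cite{fn}. They obtained masses up to $2.22\,M_\odot$ at $B=5\times10^{17}$ G for absolutely stable matter. They stopped at that field because the anisotropy of the stress invalidates the TOV equations, and they left open how the mass depends on the field.

The anisotropy is treated consistently by solving the Einstein--Maxwell equations in axial symmetry, which has been done numerically. Bocquet {\it et al.} \cite{bbgn} found that poloidal fields of order $10^{18}$ G raise the maximum mass by 13--29\%, and Cardall, Prakash and Lattimer \cite{cpl} reached higher values. Ury\=u {\it et al.} \cite{uryu} recently obtained an excess of 31\% for a polytrope with mixed fields. For strange stars with a central field of about $5\times10^{17}$ G, Kayanikhoo {\it et al.} \cite{kay} report $2.37\,M_\odot$ without rotation and $2.8\,M_\odot$ with rapid rotation.

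The closest earlier work is Ref.~\cite{cpl}, which asked where static solutions cease to exist. For a constant current function its authors looked for toroidal solutions and found none. Their iterations produced ever larger and thinner rings until the grid failed. They proposed that equilibrium ends when gravity in the equatorial plane begins to point outward. Magnetized toroids have been computed in Newtonian gravity \cite{otani}, and the existence theorems for magnetic stars in Refs.~\cite{fls,jsw} are also Newtonian.

In this work we prove that static relativistic rings with a constant current function exist. They have any prescribed mass, and their field is as weak as desired. Hence no bound on the field strength, or on the field energy, implies a bound on the equilibrium mass. The expansion about a thin ring goes back to Dyson and to Fraenkel \cite{dyson}. We combine it with the virial identity of Bonazzola and Gourgoulhon \cite{grv2}. As in Ref.~\cite{akr}, we first solve a reduced system and then recover the remaining Einstein equations.

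\section{Equation of state}

We use Gaussian units with $G=c=1$. As in Refs.~\cite{bbgn,cpl}, the matter is a perfectly conducting perfect fluid whose EOS does not depend on $B$. Landau quantization and magnetization are thus left out. Ref.~\cite{fsmn} finds no change in the mass-radius curves up to $5\times10^{16}$ G, and our fields can be taken far below this value. The stress of the field is kept exactly.

\subsection{Energy density and pressure}

The mQCD EOS at $B=0$ is \cite{fsmn,fn}
\begin{equation}
\varepsilon=\frac{27}{16}\xi^2\rho_B^2+\mathcal B_{QCD}+\varepsilon_F,\qquad
p=\frac{27}{16}\xi^2\rho_B^2-\mathcal B_{QCD}+p_F ,
\label{eos}
\end{equation}
with $\xi\ge0$ and $\mathcal B_{QCD}>0$. Here $\rho_B$ is the baryon density, and $\varepsilon_F$, $p_F$ belong to a neutral free gas of $u$, $d$, $s$ quarks and electrons in weak equilibrium. If $\mu_F$ is the baryon chemical potential of that gas, the full one is $\mu_B=\mu_F+\frac{27}{8}\xi^2\rho_B$.

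The pressure increases strictly from $-\mathcal B_{QCD}$ to infinity, so it vanishes at exactly one positive density. We denote the values there by $\varepsilon_*$ and $\mu_*$, and put $H=\ln(\mu_B/\mu_*)$. We need only the following property, which is what we mean by self-bound matter.

\medskip
\noindent{\bf (S)} {\it On some interval $0\le H\le H_1$ the function $\varepsilon(H)$ is Lipschitz, $\varepsilon(0)=\varepsilon_*>0$, $p(0)=0$ and $dp/dH=\varepsilon+p$.}
\medskip

The EOS (\ref{eos}) satisfies (S). Indeed, the free densities are $C^1$ functions of $\mu_F$ and of the electron chemical potential $\mu_e$. Neutrality requires $u$ quarks and at least one negative species to be present, so the Hessian of $p_F(\mu_F,\mu_e)$ is positive definite. Solving the neutrality condition $\partial p_F/\partial\mu_e=0$ then makes $\rho_B$ a $C^1$ function of $\mu_F$ with positive derivative, and hence a $C^1$ function of $\mu_B$. Now (S) follows from $dp=\rho_B\,d\mu_B$ and $\varepsilon+p=\mu_B\rho_B$.

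\subsection{Equations of motion}

We take the static metric and the vector potential
\begin{equation}
ds^2=-e^{2\nu}dt^2+\Lambda\,(dr^2+dz^2)+W^2e^{-2\nu}d\phi^2,\qquad A_\mu dx^\mu=\psi\,d\phi,
\end{equation}
where $W=rb$ and $\Lambda=e^{2(\zeta-\nu)}$. The functions $\nu,b,\zeta,\psi$ depend on $x=(r,z)$ in the half-plane $\Pi=\{r>0\}$. The symbols $\nabla$ and $\Delta$ refer to the flat metric $dr^2+dz^2$. The field strength $B$ is given by
\begin{equation}
E\equiv\Lambda B^2=e^{2\nu}|\nabla\psi|^2/W^2 .
\end{equation}
The current is $J^\phi=\kappa(\varepsilon+p)$, where the current function $\kappa$ is a constant. Three of the Einstein equations and the Maxwell equation read \cite{bbgn,cpl}
\begin{align}
\nabla\cdot(W\nabla\nu)&=W\,[4\pi\Lambda(\varepsilon+3p)+E],\label{e1}\\
\nabla\cdot(e^{2\nu}W^{-1}\nabla\psi)&=-4\pi\kappa W\Lambda(\varepsilon+p),\label{e2}\\
\Delta W&=16\pi W\Lambda p,\label{e3}\\
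\Delta\zeta&=8\pi\Lambda p+E-|\nabla\nu|^2 .\label{e4}
\end{align}
The Euler equation and the condition at the free surface are
\begin{equation}
H+\nu-\kappa\psi=\text{const in the fluid},\qquad H=0\ \text{on its surface}.
\label{euler}
\end{equation}
Two Einstein equations remain, the trace-free part of the meridional block. With $\partial=(\partial_r-i\partial_z)/2$ they form the complex equation
\begin{equation}
\mathcal C\equiv\partial^2W-2\,\partial W\,\partial\zeta+2W(\partial\nu)^2+2e^{2\nu}(\partial\psi)^2/W=0 .
\label{con}
\end{equation}
The axis is free of conical singularities when $e^\zeta=b$ at $r=0$. In the Appendix we derive (\ref{con}) and show that (\ref{e1})--(\ref{e4}) imply
\begin{equation}
\bar\partial\,\mathcal C=4\pi W\Lambda\,[\,\partial p+(\varepsilon+p)\,\partial(\nu-\kappa\psi)\,].
\label{bianchi}
\end{equation}

\section{Stability conditions}

The stability conditions of Ref.~\cite{fsmn} are thermodynamic. Weak equilibrium, charge neutrality and the definition of $\rho_B$ are already built into (\ref{eos}). The last condition \cite{farhi} asks that the energy per baryon be below $934$ MeV for three flavors and above this value for two. At zero pressure it restricts only the parameters $\xi$ and $\mathcal B_{QCD}$. Since $\varepsilon/\rho_B=\mu_*$ there, the interior of the stability window has
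\begin{equation}
\mu_*<934\ \text{MeV}.
\label{window}
\end{equation}

Our construction works for all parameter values. When (\ref{window}) holds we also obtain its global version,
\begin{equation}
M/N_B<934\ \text{MeV},
\label{global}
\end{equation}
where $N_B$ is the baryon number and $M$ is the ADM mass. This version includes the energy of the magnetic field, both inside and outside the matter.

\section{Stellar structure}

\subsection{Rings of any mass}

Given a mass $M$ and a ring radius $R$, define
\begin{equation}
\lambda=\frac{M}{2\pi R},\qquad a=\Big(\frac{\lambda}{\pi\varepsilon_*}\Big)^{1/2},\qquad L=\ln\frac Ra .
\end{equation}
Thus $\lambda$ is the mass per unit length and $a$ is the radius of a tube of density $\varepsilon_*$. We write $o(1)$ for a quantity that tends to zero, uniformly, as $L\to\infty$ and $\lambda L\to0$.

\medskip
\noindent{\bf Theorem.} {\it Let the EOS satisfy (S). There is a constant $c_*>0$, depending only on the EOS, such that whenever $L\ge1/c_*$ and $\lambda L\le c_*$ the equations (\ref{e1})--(\ref{con}) have an asymptotically flat solution on $\mathbb R\times\mathbb R^3$ with ADM mass exactly $M$. The metric and the vector potential are in $W^{2,q}_{\rm loc}$ for all $q<\infty$, hence $C^1$, and they are smooth outside the matter, including on the axis. The functions $\nu$, $\zeta$ and $b-1$ are $o(1)$ everywhere. The matter fills a solid torus whose surface lies at distance $a(1+o(1))$ from the circle $r=R$, $z=0$, and $p>0$ in its interior. Up to factors $1+o(1)$,
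\begin{equation}
\kappa=\frac1R,\qquad B_{\max}^2=\frac{2\varepsilon_*M}{R},\qquad p_{\max}=\frac{\varepsilon_*M}{\pi R},\qquad \frac{M}{N_B}=\mu_* .
\label{laws}
\end{equation}
The total magnetic energy is $O(M\lambda L)$.}
\medskip

At fixed $M$ and $R\to\infty$ we have $L=\frac32\ln R+\text{const}$ and $\lambda L\to0$. The theorem therefore applies to all large $R$, and gives the following.

\medskip
\noindent{\bf Corollary.} {\it For any $\xi\ge0$, $\mathcal B_{QCD}>0$ and any positive $M$, $B_0$, $E_0$, there is a static equilibrium of mQCD matter with mass $M$, with $B<B_0$ everywhere and with magnetic energy below $E_0$. If (\ref{window}) holds, it can be chosen to satisfy (\ref{global}).}
\medskip

The mechanism is simple. To leading order in $L$, gravity pulls a thin ring inward with a force $\lambda^2L/R$ per unit length, while a current $I$ pushes it outward with a force $I^2L/R$. They balance at $I=\lambda$, whatever the radius. The field $2I/a$ at the surface is then proportional to $\lambda^{1/2}$, so it falls when a given mass is spread over a larger ring.

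The rest of this section proves the theorem. We solve (\ref{e1})--(\ref{e4}) by a fixed point argument in which an auxiliary radial force keeps the ring in place. The value of $\kappa$ is fixed by the virial identity \cite{grv2}, which says that the right side of (\ref{e4}) has zero integral. We then show that the auxiliary force vanishes and that (\ref{con}) holds.

\subsection{Trial configurations}

Choose the unit of length so that $R=1$, and put
\begin{equation}
\delta=a=e^{-L},\qquad \sigma=(\lambda+\delta)L=o(1),\qquad \varepsilon_*=\lambda/(\pi\delta^2).
\end{equation}
Let $P=(1,0)$, $d=|x-P|$ and $y=(x-P)/\delta$. Let $\chi$ be the indicator function of $\{d\le2\delta\}$, and define the weight
\begin{equation}
g=\frac1{(\delta+d)(1+d)} .
\end{equation}
Constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $\lambda$ and $\delta$. Note that $\delta^{-2}\chi\le Cg^2$.

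For a function $s$ on $\Pi$ we use four potentials:
\begin{itemize}
\item $\mathcal U[s]$ is the Newtonian potential of $s$, viewed as an axisymmetric function on $\mathbb R^3$, so that $(\Delta+r^{-1}\partial_r)\mathcal U=-4\pi s$.
\item $\mathcal A[s]\,e_\phi$ is the Newtonian potential of the vector field $s\,e_\phi$, so that $(\Delta-r^{-1}\partial_r)(r\mathcal A)=-4\pi rs$.
\item $\mathcal V[s]$ is the decaying solution of $(\Delta+2r^{-1}\partial_r)\mathcal V=s$, which is the Poisson equation in $\mathbb R^4$.
\item $\mathcal Z[s]$ is the convolution in $\mathbb R^2$ of $(2\pi)^{-1}\ln|x|$ with the extension of $s$ that is even in $r$.
\end{itemize}

Let $\mathcal K$ be the set of all $(\eta,\kappa,s_1,s_2,s_3,s_4)$ with the following properties. The number $\kappa$ lies in $[\frac12,\frac32]$. The function $\eta(\theta)$ is even and $2\pi$-periodic, with
\begin{equation}
\text{Lip}\,\eta\le1,\qquad \int_0^{2\pi}\eta\cos\theta\,d\theta=0,\qquad \|\eta\|_2\le\sigma^{3/4},
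\label{Keta}
\end{equation}
where $\|\cdot\|_2$ is the root mean square. The sources $s_j$ are measurable and even in $z$, with
\begin{equation}
|s_1|,|s_2|\le\Gamma\lambda(\sigma\delta^{-2}\chi+\lambda g^2),\qquad
|s_3|\le\Gamma\lambda^2\delta^{-2}\chi,\qquad |s_4|\le\Gamma\lambda^2g^2 .
\label{Ks}
\end{equation}
The constant $\Gamma$ is fixed below, and $c_*$ is taken small afterwards. The Lipschitz bound gives $2m^3/3\le2\pi\|\eta\|_2^2$ for $m=\max|\eta|$, so that $m\le3\sigma^{1/2}$.

The trial cross-section is $D=P+\delta D_\eta$, where $D_\eta=\{|y|<1+\eta(\theta)\}$ and $\theta$ is the polar angle of $y$. With $f=\varepsilon_*1_D$, the trial fields are
\begin{equation}
\nu=-\mathcal U[f+s_1],\qquad \psi=r\mathcal A[\kappa f+s_2],\qquad b=1+\mathcal V[s_3],\qquad \zeta=\mathcal Z[s_4].
\label{trial}
\end{equation}
If $\Gamma\sigma\le1$, Lemma 1 of the Appendix gives
\begin{equation}
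|\nabla\nu|+\frac{|\nabla\psi|}{r}+|\nabla b|\le C\lambda g,\qquad |\nu|+|b-1|\le C\sigma,\qquad |\zeta|\le C\sigma\ \ (d\le2),
\label{apriori}
\end{equation}
{\it with $C$ independent of $\Gamma$.}

Near the ring the fields are governed by the planar potential
\begin{equation}
h_\eta(y)=-\frac2\pi\int_{D_\eta}\ln|y-y'|\,d^2y' .
\end{equation}
For the unit disk, $h_0=1-|y|^2$ inside and $h_0=-2\ln|y|$ outside. We apply the kernel expansion (\ref{kernel}) to $f$, and Lemma 1 to $s_1$ and $s_2$. For $d\le1/4$ this gives
\begin{equation}
-\nabla\nu=\frac\lambda\delta\nabla_yh_\eta+\mathcal R_1,\qquad
\frac{\nabla\psi}{r}=\frac{\kappa\lambda}\delta\nabla_yh_\eta+\mathcal R_2,\qquad
|\mathcal R_j|\le C\lambda\big(\sigma g+|\ln(\delta+d)|\big).
\label{local}
\end{equation}
Consequently $h=(\kappa\psi-\nu)/[\lambda(1+\kappa^2)]$ satisfies $\nabla_yh=\nabla_yh_\eta+O(\sigma)$ for $|y|\le2$. By Lemma 2, its value on $\partial D_\eta$, as a function of $\theta$, is
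\begin{equation}
\text{const}+2(K\eta-\eta)+O(\sigma|\ln\sigma|).
\label{trace}
\end{equation}
Here $K$ is the linear operator with $K1=0$ and $K\cos n\theta=n^{-1}\cos n\theta$ for $n\ge1$.

Now put $u=h-c_0-\omega y_1$, and let $T(\theta)$ be the value of $u$ on $\partial D_\eta$. Choose $c_0$ and $\omega$ so that $T$ is orthogonal to $1$ and to $\cos\theta$. The choice exists and is unique, because the boundary value $(1+\eta)\cos\theta$ of $y_1$ has zero mean and has $\cos\theta$ coefficient $1+O(m)$. Since $\eta$ has no $\cos\theta$ component, (\ref{trace}) gives $\omega=O(\sigma|\ln\sigma|)$ and
\begin{equation}
T=2(K\eta-\eta+\bar\eta)+O(\sigma|\ln\sigma|),
\label{T}
\end{equation}
where $\bar\eta$ is the mean of $\eta$. Both $u$ and $h_0$ are $O(\sigma^{1/2})$ on $\partial D_\eta$. The gradient bound of Lemma 2 therefore yields
\begin{equation}
\|u-h_0\|_{C^1(|y|\le2)}=O(\sigma^{1/2}|\ln\sigma|).
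\label{u}
\end{equation}

We define the trial enthalpy in $D$ by
\begin{equation}
H=\lambda(1+\kappa^2)u=\kappa\psi-\nu-\Omega r+\text{const},\qquad \Omega=\lambda(1+\kappa^2)\omega/\delta .
\label{H}
\end{equation}
The term $\Omega r$ is the potential of the auxiliary force. In $D$ we evaluate $\varepsilon$ and $p$ at $\max(H,0)$, and outside $D$ we set them to zero. For small $\sigma$, (\ref{u}) gives $|H|\le7\lambda$ in $D$. By (S),
\begin{equation}
\varepsilon=f\,(1+O(\lambda)),\qquad p=f\,O(\lambda),
\label{matter}
\end{equation}
again with constants independent of $\Gamma$.

\subsection{Solution of the reduced equations}

We define a map on $\mathcal K$, and mark the image with a tilde. The new sources are
\begin{align}
\tilde s_1&=\Lambda(\varepsilon+3p)-f+\frac{E-\nabla\ln b\cdot\nabla\nu}{4\pi},\nonumber\\
\tilde s_2&=\kappa\big[rb^2e^{-2\nu}\Lambda(\varepsilon+p)-f\big]+\frac{\nabla(2\nu-\ln b)\cdot\nabla\psi}{4\pi r},\label{news}\\
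\tilde s_3&=16\pi b\Lambda p,\qquad\quad \tilde s_4=8\pi\Lambda p+E-|\nabla\nu|^2 .\nonumber
\end{align}
The equalities $\tilde s_j=s_j$ are precisely (\ref{e1})--(\ref{e4}). The new shape and current function are
\begin{equation}
\tilde\eta=\eta+\frac T2-\frac12\Big(\frac{M_1}{M}-1\Big),\qquad
\tilde\kappa=\kappa-\frac{\mathcal G}{16\pi\lambda^2L},
\label{neweta}
\end{equation}
where
\begin{equation}
M_1=2\pi\int_\Pi(f+s_1)\,r\,d^2x,\qquad \mathcal G=\int_\Pi\tilde s_4\,d^2x .
\end{equation}
We check that $\mathcal K$ is mapped into itself.

{\it Sources.} In $D$ we have $r=1+O(\delta)$. By (\ref{apriori}) and (\ref{matter}), the matter terms of $\tilde s_1$ and $\tilde s_2$ are $O(\sigma)f$, and $\Lambda p=O(\lambda)f$. All terms quadratic in gradients are $O(\lambda^2g^2)$. So the $\tilde s_j$ obey (\ref{Ks}) with a constant independent of $\Gamma$. We fix $\Gamma$ to be this constant. The $\tilde s_j$ are even in $z$.

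{\it Shape.} The area of $D_\eta$ is $\pi(1+2\bar\eta+O(m^2))$. Also $M=2\pi\lambda$ and $\int_\Pi g^2r\,d^2x=O(L)$. Hence $M_1/M=1+2\bar\eta+O(\sigma)$, and (\ref{T}) gives
\begin{equation}
\tilde\eta=K\eta+O(\sigma|\ln\sigma|).
\end{equation}
Since $\eta$ has no $\cos\theta$ component, $\|K\eta\|_2\le\frac12\|\eta\|_2$. Thus $\|\tilde\eta\|_2\le\sigma^{3/4}$ for small $\sigma$. By construction $\tilde\eta$ is even and orthogonal to $\cos\theta$. For the Lipschitz bound, regard $h_0$ as a function of $|y|$ and write
\[
\tilde\eta=\big[\eta+\tfrac12h_0(1+\eta)\big]+\tfrac12(u-h_0)\big|_{\partial D_\eta}+\text{const}.
\]
The bracket has Lipschitz constant at most $2m$, because $|1+\frac12h_0'(1+\eta)|\le2m$. The second term has Lipschitz constant $o(1)$ by (\ref{u}). So $\tilde\eta$ satisfies (\ref{Keta}).

{\it Current.} For $|y|\ge4$ we have $|\nabla_yh_\eta|=2|y|^{-1}(1+O(m+|y|^{-1}))$. In the annulus $4\delta\le d\le1/4$, Eqs.~(\ref{apriori}) and (\ref{local}) then give
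\[
\tilde s_4=\frac{4\lambda^2}{d^2}\Big[\kappa^2-1+O\Big(\sigma^{1/2}+\frac\delta d+d|\ln d|\Big)\Big].
\]
The rest of $\Pi$ contributes $O(\lambda^2)$ to $\mathcal G$, since $|\tilde s_4|\le\Gamma\lambda^2g^2$. Therefore
\begin{equation}
\mathcal G=8\pi\lambda^2L\,\big[\kappa^2-1+O(\sigma^{1/2}+L^{-1})\big].
\label{G}
\end{equation}
It follows that $\tilde\kappa=1-\frac12(\kappa-1)^2+o(1)$, which lies in $[\frac12,\frac32]$.

{\it Fixed point.} Give $\eta$ the uniform topology, and $s_j/g^2$ the weak-$*$ topology of $L^\infty(\Pi)$. Then $\mathcal K$ is nonempty, convex, compact and metrizable. Along a convergent sequence in $\mathcal K$ the potentials in (\ref{trial}) converge pointwise. They are bounded in $W^{2,q}_{\rm loc}$ for every finite $q$ \cite{gt}, so they converge in $C^1_{\rm loc}$. Hence $T$ converges uniformly, and the $\tilde s_j$ converge almost everywhere under the common bound (\ref{Ks}). The integrals $M_1$ and $\mathcal G$ converge as well. The map is thus continuous, and the Schauder--Tychonoff theorem gives a fixed point.

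At the fixed point (\ref{e1})--(\ref{e4}) hold and $\mathcal G=0$, so that $\kappa=1+o(1)$ by (\ref{G}). The equality $\tilde\eta=\eta$ says that $T$ equals the constant $M_1/M-1$. As $T$ has zero mean,
\begin{equation}
M_1=M,\qquad H=0\ \text{ on }\partial D .
\end{equation}
By (\ref{u}), $u$ is positive for $|y|\le1/2$ and decreases strictly along rays for $1/2\le|y|\le2$. Hence $H>0$ in $D$, and $\partial D$ is a $C^1$ curve. The pressure is Lipschitz on $\Pi$, with $\nabla p=(\varepsilon+p)\nabla H$ in $D$.

\subsection{Force balance and regularity on the axis}

We first record the regularity of the solution. Outside the matter $b$ is harmonic in $\mathbb R^4$, so it is smooth and even in $r$. Let ${\bf A}=(\psi/r)e_\phi$. In the vacuum region of Euclidean $\mathbb R^3$,
\[
E=e^{2\nu}b^{-2}|{\rm curl}\,{\bf A}|^2,\qquad 4\pi s_2e_\phi=-\nabla(2\nu-\ln b)\times{\rm curl}\,{\bf A}.
\]
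So $(\nu,{\bf A})$ solves a semilinear elliptic system with smooth coefficients in Cartesian coordinates. It belongs to $W^{2,q}_{\rm loc}$, and is therefore smooth there \cite{gt}, including on the axis. By (\ref{e4}), $\zeta$ is also smooth there and even in $r$. Across the surface $\nu,\psi,\zeta\in W^{2,q}_{\rm loc}$, and $W\in W^{3,q}_{\rm loc}$ because the right side of (\ref{e3}) is Lipschitz. Thus $\mathcal C\in W^{1,q}_{\rm loc}(\Pi)$, and (\ref{bianchi}) holds almost everywhere.

At large distances, with constants that may now depend on the solution, the Appendix gives
\begin{equation}
\nu+\frac{M}{|x|},\quad \zeta,\quad b-1,\quad {\bf A}\ =\ O\big(|x|^{-2}\ln|x|\big),
\label{far}
\end{equation}
and each derivative gains a factor $|x|^{-1}$. The estimate for $\zeta$ is where $\mathcal G=0$ is used. It follows that $\mathcal C=O(|x|^{-3}\ln|x|)$.

On the axis $W=W_z=W_{zz}=W_{rr}=\zeta_r=0$, while $W_r=b$ and $W_{rz}=b_z$. Moreover $|\nabla\psi|^2/W=O(r)$. Hence
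\begin{equation}
\mathcal C\big|_{r=0}=\tfrac i2\,b\,\partial_z(\zeta-\ln b),
\label{axis}
\end{equation}
which is purely imaginary.

Inserting (\ref{H}) into (\ref{bianchi}), we find
\begin{equation}
\bar\partial\,\mathcal C=-2\pi\Omega\,W\Lambda(\varepsilon+p).
\end{equation}
Integrate the real part of this equation over a large half-disk in $\Pi$. The left side becomes $\frac12\oint{\rm Re}\,[(n_r+in_z)\mathcal C]\,ds$, where $n$ is the outward normal. The axis contributes nothing by (\ref{axis}), and the contribution of the semicircle tends to zero. Since $\int_\Pi W\Lambda(\varepsilon+p)\,d^2x>0$, we conclude that
\begin{equation}
\Omega=0 .
\end{equation}
The auxiliary force vanishes, and (\ref{H}) is the Euler equation (\ref{euler}).

Now $\mathcal C$ is holomorphic in $\Pi$. Its real part vanishes on the axis and at infinity, hence everywhere by the maximum principle. So $\mathcal C$ is constant, and it is zero because it decays. This proves (\ref{con}). By (\ref{axis}) and (\ref{far}), $\zeta=\ln b$ on the axis.

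In Cartesian coordinates $X_i$ the spatial metric is
\begin{equation}
e^{-2\nu}\Big[e^{2\zeta}\,d{\bf X}^2+\frac{b^2-e^{2\zeta}}{r^2}\,(X_1dX_2-X_2dX_1)^2\Big].
\end{equation}
Near the axis $b^2-e^{2\zeta}$ is smooth and even in $r$, and it vanishes at $r=0$. The metric is therefore smooth there. By (\ref{far}) it equals $(1+2M/|x|)\,d{\bf X}^2+O(|x|^{-2}\ln|x|)$, with corresponding bounds on derivatives. So it is asymptotically flat, with ADM mass $M$.

\subsection{Field, pressure and baryon number}

Since $\int_\Pi s_4\,d^2x=0$, Lemma 1 extends the bound $|\zeta|\le C\sigma$ to all of $\Pi$. Hence $B=(1+o(1))|\nabla\psi|/r$. By Lemma 2, $\max|\nabla_yh_\eta|=2+o(1)$. We use (\ref{local}) for $d\le1/4$ and (\ref{apriori}) elsewhere, and obtain
\[
B_{\max}=(2\lambda/\delta)(1+o(1)),\qquad\text{that is,}\qquad B_{\max}^2=4\pi\varepsilon_*\lambda\,(1+o(1)).
\]
The magnetic energy, the integral of $B^2/8\pi$ over proper volume, is at most $C\lambda^2\int_\Pi g^2r\,d^2x=O(M\lambda L)$.

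By (\ref{u}) and (\ref{H}) we have $H_{\max}=2\lambda(1+o(1))$, so $p_{\max}=2\lambda\varepsilon_*(1+o(1))$. The baryon density is $(\varepsilon_*/\mu_*)(1+o(1))$, and the proper volume of the ring is $2\pi^2\delta^2(1+o(1))$. Their product gives $N_B=(M/\mu_*)(1+o(1))$. Restoring $R$ we obtain (\ref{laws}), and the theorem is proved. $\square$

\section{Conclusions}

We have shown that self-bound matter, and mQCD matter in particular, has static magnetized equilibria of every mass in general relativity. The field strength and the field energy can both be made arbitrarily small. The maximum masses of Refs.~\cite{fsmn,bbgn,cpl,uryu,kay} thus belong to the families of stars considered there, and no such limit holds for static equilibria of self-bound matter as a whole.

Our rings have the constant current function used in Ref.~\cite{cpl}. By (\ref{local}), $\partial_r\nu=-(\lambda/a)(1+o(1))$ at $r=R-2a$, $z=0$, so gravity points away from the axis there. The criterion proposed in that work may mark the end of the spheroidal sequences, but for self-bound matter it does not mark the end of static solutions.

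For orientation, take $\varepsilon_*=240$ MeV/fm$^3$, $M=10\,M_\odot$ and $R=10^4$ km. The leading-order formulas give $a\simeq0.5$ km and $B_{\max}\simeq3\times10^{16}$ G, with $L\simeq10$ and $\lambda L\simeq2\times10^{-3}$. We have not evaluated $c_*$, so these numbers only illustrate the scales. At this mass the theorem guarantees all sufficiently large $R$.

The result has two limitations. First, it is proved for an EOS without magnetization. Second, it concerns existence and thermodynamic stability. Purely poloidal fields and long self-gravitating cylinders have well-known instabilities \cite{inst}, and we expect the rings to share them. We therefore do not propose the rings as models of observed pulsars. What follows for such models is that a mass limit for magnetized quark stars cannot be derived from equilibrium, the stability window and a bound on the field alone. It needs a further assumption, such as one on the shape or on dynamical stability.

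\section{Appendix}

Here we prove the estimates and the identity used above.

\subsection{Potentials of a thin ring}

\noindent{\bf Lemma 1.} {\it Let $\delta$ be small. Put $\ell=1$ if $|s|\le\delta^{-2}\chi$, and $\ell=L$ if $|s|\le g^2$. In either case
\[
|\nabla\mathcal U|+\frac{|\nabla(r\mathcal A)|}{r}+|\nabla\mathcal V|\le C\ell g,\qquad |\mathcal U|+|\mathcal A|+|\mathcal V|\le C\ell L .
\]
If $|s|\le g^2$, then $|\mathcal Z|\le CL^2$ for $d\le2$. This bound holds everywhere if also $\int_\Pi s\,d^2x=0$.}
\medskip

{\it Proof.} Let $\varrho_-=|x-x'|$, and let $\varrho_+$ be the distance from $x$ to $(-r',z')$, so that $\varrho_+\ge r'$. Integrating over the azimuth, we have
\[
J(x)\equiv\int_{\mathbb R^3}\frac{|s|\,d^3X'}{|{\bf X}-{\bf X}'|^2}=\int_\Pi\frac{2\pi r'|s|}{\varrho_+\varrho_-}\,d^2x'\le2\pi\int_\Pi\frac{|s|\,d^2x'}{|x-x'|}.
\]
The quantities $|\nabla\mathcal U|$, $|\partial_z\mathcal A|$ and $|\nabla(r\mathcal A)|/r=|{\rm curl}(\mathcal Ae_\phi)|$ are at most $J$. In $\mathbb R^4$ the angular integral of $|{\bf X}-{\bf X}'|^{-3}$ produces the kernel $8\pi r'^2/[\varrho_+\varrho_-(\varrho_++\varrho_-)]$, so $|\nabla\mathcal V|\le CJ$ too.

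The part of $s$ in $d'>1/2$ is $O((1+|{\bf X}'|)^{-4})$. It contributes $O((1+|{\bf X}|)^{-2})=O(g)$ to $J$. The part in $d'\le1/2$ has $\int|s|\,d^2x'\le C\ell$. For $d\ge2$ it contributes $O(\ell/d^2)$. For $d\le2$, the points with $|x-x'|\ge(\delta+d)/2$ contribute $O(\ell/(\delta+d))$. At the other points $\delta+d'\ge(\delta+d)/2$, so $|s|\le C(\delta+d)^{-2}$, and they contribute $O(1/(\delta+d))$. Thus $J\le C\ell g$. Integrating along a vertical line to infinity bounds the potentials themselves by $C\ell L$.

For $\mathcal Z$ and $d\le2$, the disk $|x-x'|\le\delta$ contributes $O(L)$ because $g\le1/\delta$. Outside this disk the logarithms are $O(L+\ln(1+|x'|))$, and $\int_\Pi g^2d^2x'=O(L)$. If $s$ has zero integral, we may replace the kernel $\ln|x-x'|$ by $\ln(|x-x'|/|x|)$, which gives $O(L)$ for $d\ge2$. $\square$
\medskip

As integral operators on $\Pi$, $\mathcal U$ and $\mathcal A$ have the kernels \cite{cohl}
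\[
G_j(x,x')=2\sqrt{r'/r}\;Q_{j-1/2}(1+t),\qquad t=\frac{|x-x'|^2}{2rr'},
\]
with $j=0$ and $j=1$ respectively. As $t\to0$, the Legendre function $Q_{j-1/2}(1+t)$ equals $-\frac12\ln t+O(1)$, and its derivative equals $-1/(2t)+O(|\ln t|)$. So for $d,d'\le1/2$,
\begin{equation}
G_j=-2\ln|x-x'|+O(1),\qquad
\nabla_xG_j=-2\frac{x-x'}{|x-x'|^2}+O\big(1+\big|\ln|x-x'|\big|\big).
\label{kernel}
\end{equation}
For $d\le1/4$ the average of $1+|\ln|x-x'||$ over $x'\in D$ is $O(|\ln(\delta+d)|)$. Together with $\nabla\psi/r=\nabla\mathcal A+\mathcal Ae_r/r$, this gives (\ref{local}).

To prove (\ref{far}), note that all sources are $O(|x|^{-4})$. Split each integral at $|x'|=|x|/2$, and expand the kernel in $x'$ in the inner part.
\begin{itemize}
\item The monopole of $f+s_1$ is $M_1=M$, and that of $(\kappa f+s_2)e_\phi$ vanishes by axial symmetry.
\item The even extension of $s_4$ has zero monopole because $\mathcal G=0$. It has zero dipole because it is even in $r$ and in $z$.
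\item The function $b-1$ is the potential in $\mathbb R^4$ of a compactly supported source.
\end{itemize}
The Taylor remainders are $O(|x|^{-2}\ln|x|)$. The outer parts, and the tails of the moments, are $O(|x|^{-2})$. The same splitting gives one more factor $|x|^{-1}$ for gradients. Interior elliptic estimates for the vacuum equations, on balls of radius $|x|/2$, give the higher derivatives.

\subsection{Nearly circular cross-sections}

\noindent{\bf Lemma 2.} {\it Let $\eta$ be even and continuous, with $m=\max|\eta|$ small. Then $|\nabla(h_\eta-h_0)|\le Cm|\ln m|$ on $\mathbb R^2$, and on $\partial D_\eta$ we have $h_\eta=2(K\eta-\eta)+O(m^2|\ln m|)$.}
\medskip

{\it Proof.} Identify $\mathbb R^2$ with the complex plane. Then
\[
(h_\eta-h_0)(y)=-\frac2\pi\int_0^{2\pi}d\theta'\int_1^{1+\eta(\theta')}\ln|y-te^{i\theta'}|\;t\,dt .
\]
For $|t-1|\le m$, the integral of $|y-te^{i\theta'}|^{-1}$ over $\theta'$ is at most $C\ln(2+1/||y|-t|)$. Integrating this over $t$ gives the gradient bound.

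Next take $y=e^{i\theta}$ and put $\gamma=|e^{i\theta}-e^{i\theta'}|$. We have $|y-te^{i\theta'}|^2=(t-1)^2+t\gamma^2$. So $t\ln|y-te^{i\theta'}|$ differs from $\ln\gamma$ by at most $Cm(1+|\ln\gamma|)+C\ln(1+2m^2/\gamma^2)$, whose integral over $\theta'$ is $O(m)$. Using $-\ln\gamma=\sum_{n\ge1}n^{-1}\cos n(\theta-\theta')$, we obtain
\[
(h_\eta-h_0)(e^{i\theta})=2K\eta(\theta)+O(m^2).
\]
Moving to the point $(1+\eta)e^{i\theta}$ changes this by $O(m^2|\ln m|)$, and at that point $h_0=-2\eta+O(m^2)$. $\square$

\subsection{The remaining Einstein equations}

Let $w=r+iz$. For the meridional metric $\Lambda|dw|^2$, the $ww$ component of the Hessian is the operator $\mathcal D=\partial^2-2\,\partial(\zeta-\nu)\,\partial$. The metric is a warped product with factors $e^\nu$ and $We^{-\nu}$, so
\[
R_{ww}=-\frac{\mathcal De^\nu}{e^\nu}-\frac{\mathcal D(We^{-\nu})}{We^{-\nu}}
=-\frac{\partial^2W-2\,\partial W\,\partial\zeta+2W(\partial\nu)^2}{W}.
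\]
Only the magnetic field contributes to $T_{ww}$, and $8\pi T_{ww}=2e^{2\nu}(\partial\psi)^2/W^2$. Thus $R_{ww}-8\pi T_{ww}=-\mathcal C/W$, which gives (\ref{con}).

For real functions $F$ and $v$,
\[
\bar\partial\,[F(\partial v)^2]=\tfrac12\,\partial v\;\nabla\cdot(F\nabla v)-\tfrac14|\nabla v|^2\,\partial F .
\]
With $\partial\bar\partial=\Delta/4$ and (\ref{e1})--(\ref{e4}), the four terms of $\mathcal C$ give
\begin{align*}
\bar\partial\,\partial^2W&=4\pi\,\partial(W\Lambda p),\\
\bar\partial\,(-2\,\partial W\,\partial\zeta)&=-8\pi W\Lambda p\,\partial\zeta-\tfrac12\big(8\pi\Lambda p+E-|\nabla\nu|^2\big)\partial W,\\
\bar\partial\,[2W(\partial\nu)^2]&=W[4\pi\Lambda(\varepsilon+3p)+E]\,\partial\nu-\tfrac12|\nabla\nu|^2\,\partial W,\\
\bar\partial\,[2e^{2\nu}(\partial\psi)^2/W]&=-4\pi\kappa W\Lambda(\varepsilon+p)\,\partial\psi-WE\,\partial\nu+\tfrac12E\,\partial W .
\end{align*}
In the sum, all terms containing $E$ or $|\nabla\nu|^2$ cancel. Substituting $\partial\Lambda=2\Lambda\,\partial(\zeta-\nu)$ in what remains gives (\ref{bianchi}).

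\end{document}
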